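# A short proof of the arc-Floer conjecture for semihomogeneous singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lorenzo Poza and Huang proved the arc-Floer conjecture for semihomogeneous singularities of degree $d$ in $n$ variables, under numerical conditions on $d$ and $n$. We give a shorter proof, which uses neither a resolution nor a spectral sequence and works for every $d\ge2$. On each side of the conjecture, the main step is to split one long exact sequence. We also shorten their solution of the embedded Nash problem.

## 1. Introduction

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ have an isolated singularity. Its restricted $m$-contact locus, introduced by Denef and Loeser [DL02], is the space of $m$-jets
$$\mathcal X_m=\{\gamma\in(\mathbb C[t]/t^{m+1})^n \mid \gamma(0)=0,\ f(\gamma)\equiv t^m \bmod t^{m+1}\}.$$
Its cohomology is the subject of the arc-Floer conjecture. The components of the corresponding space of arcs are the subject of the embedded Nash problem.

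De Lorenzo Poza and Huang [dLPH25] studied both questions when $f$ is *semihomogeneous of degree $d$*. This means that $f=h+g$, where $h$ is homogeneous of degree $d$ with no critical point outside the origin, and $g$ has order greater than $d$. We give new proofs of their two main theorems. All (co)homology has integer coefficients, and we put
$$B_0=h^{-1}(1),\qquad B_k=h^{-1}(0)\setminus\{0\}\quad\text{for }k\ge1.$$

### 1.1. The arc-Floer conjecture

Let $\phi$ be the symplectic Milnor monodromy of $f$. The conjecture [BFLN22, Conj. 1.5], with the shift as corrected in [dLPH25], predicts that
$$\mathrm{HF}^j(\phi^m,+)\cong H_c^{j+(n-1)(2m+1)}(\mathcal X_m)\qquad\text{for all }m\ge1,\ j\in\mathbb Z.\tag{AFC}$$
It is known when $m$ is the multiplicity of $f$ [BFLN22, Prop. 1.6], and for plane curves [BL23]. For semihomogeneous germs with $n\ge3$, it is proved in [dLPH25, Thm. 4.2] under conditions on $(n,d,m)$, which hold for all $m$ if $2\le d<n/2$ or $d>2n-2$. Our proof does not need these conditions.

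**Theorem A.** *Let $f$ be semihomogeneous of degree $d\ge2$ in $n\ge3$ variables. Then (AFC) holds, and both sides are isomorphic to*
$$\bigoplus_{r=1}^{\lfloor m/d\rfloor}H_{n-1-j+2r(d-n)}(B_{m-rd}).\tag{1}$$

The argument of [dLPH25] computes the first page of McLean's spectral sequence [McL19] on an explicit resolution, and then excludes differentials and extensions by their degrees. We compute both sides by induction instead.

On the Floer side, scalar multiplication identifies $\mathrm{HF}(\phi^{m+d},+)$ with $\mathrm{HF}(\phi^m,-)$. An exact sequence relates this group to $\mathrm{HF}(\phi^m,+)$. It splits because it maps to the sequence for $m=1$, where $\mathrm{HF}(\phi,+)=0$. On the jet side, we let one coefficient of $f(\gamma)$ vary in $[0,\infty)$. The filtration by order then splits because $H_c^*([0,\infty))=0$.

These two splitting arguments appear to be new, but their ingredients are not. The description of jets of a fixed order, and the idea of relaxing an equation, come from [dLPH25, §3]. The model for the monodromy is Seidel's [Sei00, §4c], as are the exact sequence and the maps induced by Lefschetz fibrations [Sei01, §4]. The change of slope under a rotation appears in [Ulj17, §2]. Related cobordism maps and splitting formulas are studied in [Auy23] and [JYZ26].

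### 1.2. The embedded Nash problem

This problem [ELM04, Rmk. 2.8] asks which divisors on a resolution give irreducible components of
$$\mathcal X_m^\infty=\{\gamma\in\mathbb C[[t]]^n\mid\gamma(0)=0,\ \operatorname{ord}f(\gamma)=m\}.$$
Their valuations are the contact $m$-valuations of [BBLFP24]. We recall these, together with the dlt and essential $m$-valuations, in §5.1. Put
$$e=\lfloor m/d\rfloor\ \text{ if }n\ge3,\qquad e=\lfloor m/d\rfloor+(d-1)\lfloor(m-1)/d\rfloor\ \text{ if }n=2.$$

**Theorem B** (de Lorenzo Poza–Huang). *Let $f$ be semihomogeneous of degree $d\ge1$ in $n\ge2$ variables. The triple $(\mathbb C^n,f^{-1}(0),0)$ has exactly $e$ essential $m$-valuations. Moreover:*

1. *If $d<n$, there is no dlt $m$-valuation. There is exactly one contact $m$-valuation if $m\ge d$, and none otherwise.*
2. *If $d\ge n$, the dlt, contact and essential $m$-valuations coincide.*

The count in [dLPH25] is stated as $\lfloor m/d\rfloor$ for $n=2$ as well. That case needs the extra term: for $f=xy$, the locus $\mathcal X_m^\infty$ has $m-1$ components. Our proof replaces their intersection computations by one inequality for log discrepancies.

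## 2. Floer cohomology of monodromy iterates

In Sections 2–4 we assume $n\ge3$ and $d\ge2$.

### 2.1. Preliminaries

We describe fixed-point Floer cohomology through mapping tori. Let $T\to S^1=\mathbb R/\mathbb Z$ be a bundle with a 1-form $\lambda$ that makes each fiber a Liouville manifold of dimension $2n-2$. Suppose that outside a compact set $T$ is $S^1\times W$, where $W=[1,\infty)\times L$. Suppose that there $\lambda=\rho\alpha$, with $\rho$ the coordinate on $[1,\infty)$ and $\alpha$ a contact form on $L$. Transport along $\ker d\lambda$ gives a compactly supported exact symplectomorphism $\psi$ of the fiber.

Let $H:T\to\mathbb R$ equal $a\rho$ plus a constant at infinity, where $|a|$ is neither zero nor a Reeb period. The generators of $\mathrm{CF}(T,H)$ are the sections of $T$ tangent to $\ker d(\lambda-H\,dt)$, which are required to be nondegenerate. They are graded by minus the Conley–Zehnder index, using a trivialization of the determinant of the vertical tangent bundle.

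The differential counts pseudoholomorphic sections $u(s,t)$ of $\mathbb R\times T$, with input $x_+$ at $s=+\infty$ and output $x_-$ at $s=-\infty$. In $W$ their equation is
$$\partial_su+J(\partial_tu-X_H)=0,\qquad\text{where } d\lambda(\cdot,X_H)=dH.\tag{2}$$
The compatible almost complex structure $J$ satisfies $\lambda\circ J=d\rho$ at infinity. The cohomology is denoted by $\mathrm{HF}(\psi,a)$, or by $\mathrm{HF}(\psi,\pm)$ when the *slope* $a$ is small of the indicated sign.

We use three foundational facts.

* **(F1) Invariance.** The group $\mathrm{HF}(\psi,a)$ is locally constant in $a$. The group $\mathrm{HF}(\psi,+)$ is invariant under deformations of the Liouville manifold and of $\psi$. See [Ulj17, §2] and [McL19, §4, App. B].
* **(F2) Morse theory.** Suppose that $(T,\lambda)$ is a product and $H$ is a small multiple of a Morse function on the fiber. For suitable $J$, the Floer complex is the Morse cochain complex, with index $k$ placed in degree $k-(n-1)$. See [SZ92, §7].
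* **(F3) Cobordism maps.** Let $P\to\mathbb R\times S^1$ be an exact Lefschetz fibration that is a product with $W$ at fiberwise infinity and equals $\mathbb R\times T_\pm$ for $\pm s\gg0$. Suppose that the determinant trivializations extend over its regular locus. Let $H$ equal $H_\pm$ on the ends, vanish near the critical points, and be independent of $(s,t)$ on $W$. Then counting rigid pseudoholomorphic sections gives a chain map $\mathrm{CF}(T_+,H_+)\to\mathrm{CF}(T_-,H_-)$ of degree zero. In $W$ these sections solve (2), with $J$ depending on $(s,t)$. See [Sei01, §4], [Sei03, §2] and [Per08, §3].

Some of these references work modulo 2. The signs are supplied by the coherent orientations of [FH93], since there are no boundary conditions and a section never meets a critical point of the fibration.

### 2.2. A model for the monodromy

On $\mathbb C^n$ put $\lambda=\frac1{2\pi}\operatorname{Im}\sum\bar x_k\,dx_k$ and $\rho=|x|^2$. Let $L$ and $W$ be the parts of $h^{-1}(0)$ where $\rho=1$ and $\rho\ge1$, respectively. The Reeb flow on $L$ is $x\mapsto e^{2\pi it}x$, so the forbidden slopes are the integers. For every $c\in\mathbb R$,
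$$(t,x)\mapsto e^{2\pi ict}x\quad\text{pulls }\lambda\text{ back to }\lambda+c\rho\,dt.\tag{3}$$

Choose a cutoff $\chi(\rho)$ equal to $1$ for $\rho\le1/3$ and to $0$ for $\rho\ge2/3$. For small $\delta>0$, $|z|\le\delta$ and $m\ge0$, define
$$M_z=\{x\in\mathbb C^n\mid h(x)=\chi z\},\qquad T_m=\{(t,x)\mid t\in S^1,\ x\in M_{\delta e^{2\pi imt}}\}.$$
The set $M_z$ is a complex hypersurface where $\rho\le1/3$, and is $C^1$-close to the cone $h^{-1}(0)$ elsewhere. For $z\neq0$ it is therefore a Liouville manifold with end $W$.

**Lemma 2.1.** *The bundle $T_m$ computes $\mathrm{HF}(\phi^m,+)$, and its fiber is homotopy equivalent to $B_0$.*

*Proof.* We work in the unit ball. Put $f_\tau(x)=\tau^{-d}f(\tau x)$ for $0<\tau\le\tau_0$, and $f_0=h$. For small $\tau_0$ we have $|df_\tau|\ge c|x|^{d-1}$ with $c>0$ independent of $\tau$. For small $\tau_0$ and $\delta$, the hypersurfaces $\{f_\tau=z\}$ with $|z|\le\delta$ are also transverse to the unit sphere. Over $|z|=\delta$ they deform the rescaled Milnor fibration of $f$ into that of $h$, whose fiber is homotopy equivalent to $B_0$ [Mil68, Lemma 9.4].

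The hypersurfaces $\{h=(1-\sigma+\sigma\chi)z\}$, for $\sigma\in[0,1]$, continue the deformation to $T_1$. They are Liouville domains for the same reason as $M_z$. Near the unit sphere the whole family extends over the disc $|z|\le\delta$. This extension gives the boundary trivializations that make the monodromies compactly supported. Now apply (F1), noting that $T_m$ is the $m$-fold pullback of $T_1$. ∎

From now on $\phi$ denotes the monodromy of $T_1$. The defining equation trivializes the normal bundle of $M_z$, and hence, up to homotopy, the determinant of its tangent bundle. Where $M_z$ is complex, this trivialization is the residue form $dx_1\wedge\dots\wedge dx_n/dh$. On $W$ it is independent of $z$.

This is the grading used in (AFC). Indeed, the fiber is simply connected, so any other grading differs by a shift. The known case $m=d$ of (AFC), compared with the computation below, shows that the shift is zero.

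**Lemma 2.2.**

1. *If $0<m<d$, then $\mathrm{HF}(\phi^m,+)=0$.*
2. *If $m\ge0$, then $\mathrm{HF}^j(\phi^{m+d},+)\cong\mathrm{HF}^{j+2(n-d)}(\phi^m,-)$.*

*Proof.* By (F1), any slope in $(0,1)$ computes the $+$ group, and any slope in $(-1,0)$ computes the $-$ group.

For the first claim take $H=(m/d)\rho$. By (3), the curves tangent to $\ker d(\lambda-H\,dt)$ are $t\mapsto(t,e^{2\pi imt/d}x)$ with $x\in M_\delta$. Since $x\ne0$, none of them closes up at $t=1$. So the complex has no generators.

For the second, consider the bundle isomorphism
$$T_m\to T_{m+d},\qquad(t,x)\mapsto(t,e^{2\pi it}x).$$
By (3), it identifies a Floer complex of slope $a-1$ on $T_m$ with one of slope $a$ on $T_{m+d}$. It multiplies $dx_1\wedge\dots\wedge dx_n$ by $e^{2\pi int}$ and the defining equation by $e^{2\pi idt}$. Its vertical determinant thus winds $n-d$ times, so it raises Conley–Zehnder indices by $2(n-d)$. ∎

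### 2.3. Splitting the boundary sequence

**Lemma 2.3.** *For $m\ge l\ge0$ there is a fibration as in (F3) with $T_+=T_m$ and $T_-=T_l$. It contains the product $\mathbb R\times S^1\times W$.*

*Proof.* Put $w=e^{2\pi(s+it)}$. Multiply $w^l+w^m$ by a suitable nowhere vanishing smooth function, constant near its zeros. This gives a function $p$ with $|p|\le\delta$, equal to $\delta e^{2\pi imt}$ for $s\gg0$ and to $\delta e^{2\pi ilt}$ for $s\ll0$. Near each of its zeros, $p$ is a holomorphic coordinate.

The fibers $M_{p(w)}$ form a smooth total space, whose projection near each critical point is $h$ in the coordinate $p$. To make the critical points nondegenerate, use instead the equation
$$h(x)=\chi\cdot\big(p(w)+\beta(w)\ell(x)\big).$$
Here $\ell$ is a small generic linear form, and $\beta$ is compactly supported and equal to $1$ near the zeros of $p$. The local projection becomes the holomorphic Morse function $h-\ell$. As before, the fibers are symplectic away from the critical points, and the equation trivializes their determinants. ∎

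**Proposition 2.4.** *For $m\ge1$,*
$$\mathrm{HF}^j(\phi^m,-)\cong\mathrm{HF}^j(\phi^m,+)\oplus H_{n-1-j}(L).$$

*Proof.* Choose a Morse function $G$ on $W$ that equals $-\rho$ for $\rho\le2$, has slope $1$ at infinity, and has only negative critical values. A small perturbation of a convex function of $\rho$ will do. On the bundles $T_0,T_1,T_m$ and the cobordisms between them, use Hamiltonians equal to $H=\epsilon G$ on $W$, with $\epsilon>0$ small.

Each generator $x$ is then either *inner*, lying in $\{\rho<1\}$, or *outer*, a critical point of $G$. Put $A(x)=0$ in the first case and $A(x)=H(x)<0$ in the second.

We take $J$ generic subject to two further conditions: $\lambda\circ J=d\rho$ on $\{1\le\rho\le2\}$, and $J$ is fixed at the critical points of $G$. Transversality is unaffected. No section lies entirely in this collar, and the constant sections at outer generators are regular because the generators are nondegenerate.

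*Step 1: an inequality.* Let $u$ be a section counted by a differential or by a cobordism map. We claim that
$$A(x_-)\ge A(x_+),\tag{4}$$
with equality only if $u$ stays in $\{\rho<2\}$ or is constant at an outer generator. We use the Stokes argument of [AS10, Lemma 7.2].

Choose a regular value $c\in(1,2)$ of $\rho\circ u$, and let $\Sigma=\{\rho\circ u\ge c\}$. Its boundary is compact, since the generators avoid the collar. On $\Sigma$ put $\eta=u^*\lambda-H(u)\,dt$. Equation (2) gives $d\eta=|\partial_su|^2\,ds\wedge dt$.

In the collar we have $H=\lambda(X_H)$, $d\rho(X_H)=0$ and $\lambda\circ J=d\rho$. So (2) also gives $\eta(iv)=d(\rho\circ u)(v)$ there. Taking $v$ to be the outward normal of $\Sigma$ shows that $\eta$ is strictly negative along the oriented boundary. By Stokes' theorem,
$$A(x_-)-A(x_+)=\int_\Sigma|\partial_su|^2\,ds\,dt-\int_{\partial\Sigma}\eta\ \ge\ 0.$$
Equality forces $\partial\Sigma=\varnothing$. Then either $\Sigma$ is empty, or it is the whole cylinder and $\partial_su=0$. This proves the claim.

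*Step 2: the exact sequence.* By (4), the inner generators span a subcomplex, whose trajectories stay in $\{\rho<2\}$. The same confinement holds if $H$ is replaced by $-\epsilon\rho$ on all of $W$. The subcomplex therefore computes $\mathrm{HF}(\phi^m,-)$. Writing $Q_m$ for the quotient complex, we obtain
$$\cdots\to H^{j-1}(Q_m)\xrightarrow{\ \partial_m\ }\mathrm{HF}^j(\phi^m,-)\to\mathrm{HF}^j(\phi^m,+)\to H^j(Q_m)\to\cdots.\tag{5}$$

By (4) again, the cobordism map from $T_m$ to $T_l$ preserves the inner subcomplexes. It thus maps (5) to the corresponding sequence for $l$. Both $Q_m$ and $Q_l$ have the critical points of $G$ as a basis. If this basis is ordered by $A$, then (4) and its equality case show that $Q_m\to Q_l$ is triangular with diagonal entries $\pm1$. So it is an isomorphism.

Take $l=0$. By (F2), $Q_0$ is the shifted Morse cochain complex of $G$ on $W$. The function $G$ is proper and bounded below, and its negative gradient points into $W$ along $\partial W$. Together with Poincaré duality on $L$, this gives
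$$H^{j-1}(Q_m)\cong H^{j+n-2}(W)\cong H_{n-1-j}(L).$$

*Step 3: the splitting.* Take $l=1$. We get a commutative square
$$\begin{array}{ccc}H^{j-1}(Q_m)&\xrightarrow{\ \partial_m\ }&\mathrm{HF}^j(\phi^m,-)\\ {\scriptstyle\cong}\big\downarrow&&\big\downarrow\\ H^{j-1}(Q_1)&\xrightarrow{\ \partial_1\ }&\mathrm{HF}^j(\phi,-).\end{array}$$
Since $d\ge2$, Lemma 2.2 gives $\mathrm{HF}(\phi,+)=0$, so $\partial_1$ is an isomorphism. Hence $\partial_m$ has a left inverse in every degree, and (5) splits. ∎

**Theorem 2.5.** *For $m\ge1$, the group $\mathrm{HF}^j(\phi^m,+)$ is isomorphic to (1).*

*Proof.* For $m<d$ both groups vanish. By (F2) and Poincaré–Lefschetz duality, $\mathrm{HF}^j(\mathrm{id},-)\cong H_{n-1-j}(B_0)$, so Lemma 2.2 gives the case $m=d$. For $m\ge1$, Lemma 2.2 and Proposition 2.4 give
$$\mathrm{HF}^j(\phi^{m+d},+)\cong\mathrm{HF}^{j+2(n-d)}(\phi^m,+)\oplus H_{n-1-j+2(d-n)}(L).$$
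Since $B_m$ deformation retracts onto $L$, the result follows by induction. ∎

## 3. Cohomology of contact loci

### 3.1. Filtering by the order

Let $F_r\subset\mathcal X_m$ be the closed set of jets of order at least $r$, and let $U_r=F_r\setminus F_{r+1}$. Then $F_1=\mathcal X_m$, and $F_r$ is empty if $rd>m$. For $rd<m$ we enlarge $F_r$ to
$$Z_r=\{\gamma\mid\operatorname{ord}\gamma\ge r,\ \ f(\gamma)\equiv t^m+\sigma t^{rd+1}\bmod t^{m+1}\text{ for some }\sigma\in[0,\infty)\}.$$
This set is closed in the space of $m$-jets, so it is locally compact.

**Lemma 3.1.** *Let $1\le r\le m/d$ and $k=m-rd$.*

1. *$U_r$ is homeomorphic to a complex vector bundle over $B_k$, whose total space has complex dimension $(n-1)(m+1)+r(d-n)$.*
2. *If $k\ge2$, then $Z_r\setminus F_{r+1}$ is homeomorphic to $U_r\times[0,\infty)$.*

*Proof.* Write a jet of order $r$ as $t^r(u_0+u_1t+\dots+u_{m-r}t^{m-r})$ with $u_0\ne0$. The coefficient of $t^{rd}$ in $f(\gamma)$ is $h(u_0)$, so the first equation of $U_r$ says that $u_0\in B_k$. For $1\le i\le k$, the coefficient of $t^{rd+i}$ is
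$$dh_{u_0}(u_i)+(\text{a polynomial in }u_0,\dots,u_{i-1}).$$
Since $dh_{u_0}\ne0$, we may decompose each of $u_1,\dots,u_k$ along $\ker dh_{u_0}$ and its orthogonal line. The remaining $k$ equations determine the orthogonal components, successively and continuously. All other components are free. So $U_r$ is homeomorphic to the bundle $(TB_k)^{\oplus k}\oplus\mathbb C^{n(m-r-k)}$, which has the stated dimension.

Now let $k\ge2$. A jet of order greater than $r$ satisfies $\operatorname{ord}f(\gamma)\ge(r+1)d>rd+1$. If it lies in $Z_r$, it therefore has $\sigma=0$ and belongs to $F_{r+1}$. Hence $Z_r\setminus F_{r+1}$ consists of the jets in $Z_r$ of order exactly $r$. The parametrization above applies to these, with $\sigma$ as one more free parameter. ∎

### 3.2. Splitting the filtration

**Theorem 3.2.** *There is an isomorphism $H_c^*(\mathcal X_m)\cong\bigoplus_{r=1}^{\lfloor m/d\rfloor}H_c^*(U_r)$.*

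*Proof.* It suffices to show that $H_c^*(F_r)\cong H_c^*(F_{r+1})\oplus H_c^*(U_r)$. We may assume that $F_{r+1}\neq\varnothing$, so that $m-rd\ge d\ge2$. Since $H_c^*([0,\infty))=0$, Lemma 3.1 gives $H_c^*(Z_r\setminus F_{r+1})=0$. The composite of restrictions
$$H_c^*(Z_r)\to H_c^*(F_r)\to H_c^*(F_{r+1})$$
is therefore an isomorphism. So the second arrow has a right inverse, and the long exact sequence of the pair $(F_r,F_{r+1})$ splits. ∎

In particular, the spectral sequence of the order filtration degenerates at its first page, as stated in [dLPH25, §3.4].

## 4. The arc-Floer conjecture

*Proof of Theorem A.* By Lemma 3.1 and Poincaré duality,
$$H_c^{j+(n-1)(2m+1)}(U_r)\cong H_{n-1-j+2r(d-n)}(B_{m-rd}).$$
Theorem 3.2 thus identifies the right side of (AFC) with (1). Theorem 2.5 does the same for the left side. ∎

## 5. The embedded Nash problem

### 5.1. Preliminaries

Now let $n\ge2$ and $d\ge1$. By finite determinacy we take $f$ to be a polynomial. We work over a neighborhood of the origin in which $D=f^{-1}(0)$ is smooth away from $0$. Let $\mathfrak m$ be the ideal of the origin. For a prime divisor $E$ over $\mathbb C^n$, put $N_E=\operatorname{ord}_Ef$ and $a_E=\operatorname{ord}_E\mathfrak m$, and let $\nu_E$ be its log discrepancy.

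A log resolution $Y$ of the triple $(\mathbb C^n,D,0)$ is a log resolution of $D$, an isomorphism outside $D$, on which the scheme-theoretic preimage of $0$ is a divisor. As in [dLPH25, §5], it thus dominates the blow-up of the origin. It is *$m$-separating* if $N_E+N_F>m$ whenever distinct components $E,F$ of the total transform meet. By an *$m$-divisor* we mean a component $E$ over the origin with $N_E\mid m$.

On an $m$-separating resolution, let $\mathcal X^\infty_{m,E}$ be the set of arcs in $\mathcal X_m^\infty$ whose lift is centered on the $m$-divisor $E$. These sets partition $\mathcal X^\infty_m$. Each is an irreducible cylinder of codimension $m\nu_E/N_E$, whose generic arc defines the valuation $(m/N_E)\operatorname{ord}_E$ [ELM04, §2]. The valuation of an $m$-divisor $E$ is called:

* *contact*, if the closure of $\mathcal X^\infty_{m,E}$ is an irreducible component of $\mathcal X^\infty_m$;
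* *essential*, if its center on every $m$-separating resolution is a divisor;
* *dlt*, if its center on some dlt modification is a divisor.

A dlt modification is a projective birational morphism $\pi:Y\to\mathbb C^n$ such that $(Y,\Delta)$ is dlt and $K_Y+\Delta$ is $\pi$-nef. Here $\Delta$ is the sum of the strict transform of $D$ and the exceptional divisors, so that
$$K_Y+\Delta=\pi^*(K_{\mathbb C^n}+D)+\sum_{E\text{ exceptional}}(\nu_E-N_E)E.\tag{6}$$

### 5.2. Dlt, contact and essential valuations

Let $S\subset\mathbb P^{n-1}$ be the smooth hypersurface defined by $h$, and put
$$\theta(E)=\nu_E-N_E-(n-d)a_E.$$

**Lemma 5.1.** *Every prime divisor $E$ over $\mathbb C^n$ satisfies $\theta(E)\ge0$. There is an $m$-separating resolution $\mu:X\to\mathbb C^n$ such that $\theta=0$ on all components of the total transform. Its $m$-divisors are indexed by the integer $r=ma_E/N_E\in[1,m/d]$, together with a connected component of $S$ if $r<m/d$. In particular, there are $e$ of them.*

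*Proof.* Blow up the origin. The exceptional divisor $E_0$ and the strict transform $\widetilde D$ meet transversally along $S$. Their triples $(a,N,\nu)$ are $(1,d,n)$ and $(0,1,1)$. By (6), $\theta$ is the log discrepancy with respect to the simple normal crossing pair $(\mathrm{Bl}_0\mathbb C^n,E_0+\widetilde D)$. So it is nonnegative.

Following [dLPH25, §2.2], keep blowing up intersections $E\cap F$ with $N_E+N_F\le m$. The triple of the new divisor is the sum of those of $E$ and $F$, so $\theta$ remains zero. The pairs $(a,b)=(a,N-da)$ arise from $(1,0)$ and $(0,1)$ by adding neighbors, as in the Stern–Brocot tree. Over each component of $S$ we thus obtain every coprime pair of positive integers with $da+b\le m$ exactly once, and then the process stops.

Finally, $da+b$ divides $m$ exactly when $(a,b)$ is proportional to $(r,m-rd)$ for an integer $r$. The count follows, since $S$ is connected for $n\ge3$ and consists of $d$ points for $n=2$. ∎

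*Proof of Theorem B.* **Essential valuations.** These all appear on $X$. Conversely, let $E$ be an $m$-divisor of $X$, and let $C$ be its center on another $m$-separating resolution. Since $0<N_E\le m$, the center lies in exactly one component $F$ of the total transform.

Let $q=\operatorname{codim}C$, and let $c\ge1$ be the order along $E$ of a local equation of $F$. Then $N_E=cN_F$ and $a_E=ca_F$. The log discrepancy of $E$ over a smooth variety is at least the sum of its orders on a regular system of parameters at its center. Hence
$$\nu_E\ge c(\nu_F-1)+(c+q-1).$$
It follows that $0=\theta(E)\ge c\,\theta(F)+q-1$. So $q=1$, and $E$ is essential.

**Dlt valuations.** On a dlt modification, (6) and the negativity lemma [KM98, Lemma 3.39] give $\nu_E\le N_E$ for every exceptional $E$. If $d<n$, every divisor over the origin has $\nu_E-N_E\ge(n-d)a_E>0$. So there is no dlt $m$-valuation.

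If $d\ge n$, then on $X$ the sum in (6) equals $(d-n)(-\sum a_EE)$. This is $\mu$-nef, because $\mathcal O_X(-\sum a_EE)=\mathfrak m\mathcal O_X$ is globally generated. So $X$ is itself a dlt modification, and all its $m$-divisors are dlt. There are no others, because dlt $m$-valuations are always essential [BBLFP24, Thm. 1.13].

**Contact valuations.** Here we keep the dimension count of [dLPH25, §5.2]. Let $E$ be an $m$-divisor of $X$ with index $r$. The arcs in $\mathcal X^\infty_{m,E}$ have order $ma_E/N_E=r$, and this piece has codimension $m+r(n-d)$.

If it lies in the closure of another piece, of index $r'$, then $r'\le r$ by semicontinuity of the order. Comparing codimensions gives $r'(n-d)<r(n-d)$. This is impossible for $d\ge n$, so in that case every piece gives a component.

Suppose $d<n$, so that $S$ is connected. If $m<d$, then $\mathcal X^\infty_m$ is empty. Otherwise it is nonempty and open in the zero set of $n+m-d$ equations: those for $\gamma(0)=0$, and the coefficients of $t^d,\dots,t^{m-1}$ in $f(\gamma)$. Every component therefore has codimension at most $m+n-d$. Only the piece with $r=1$ satisfies this bound. ∎

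## Appendix. Comparison with the McLean spectral sequence

Nothing above depends on this appendix. It checks Theorem 2.5 independently in the range treated in [dLPH25], with McLean's theorem as the only Floer-theoretic input.

Let $\sum b_EE$ be an ample exceptional divisor on $X$. By [McL19, Thm. 1.2], as corrected in [FP24, Rmk. 7.6], there is a cohomological spectral sequence converging to $\mathrm{HF}(\phi^m,+)$. Its first page has one summand
$$H_{n-1-j-2m(\nu_E/N_E-1)}(\widetilde E^\circ)=H_{n-1-j+2r(d-n)}(\widetilde E^\circ)$$
for each $m$-divisor $E$, in column $mb_E/N_E$ and total degree $j$. Here $E^\circ$ is $E$ minus the other components, and $\widetilde E^\circ$ is the locus in its normal bundle where the leading term of $f\circ\mu$ equals $1$. After adding a large multiple of the nef divisor $-\sum a_EE$, the column decreases strictly with $r$.

The leading term of $\mu$ identifies $\widetilde E^\circ$ with $B_{m-rd}$. This is clear for $E_0$. Otherwise, use the coordinates $x=x_i$ and $y=f/x_i^d$ transverse to $S$ in a chart of the first blow-up. Near $E^\circ=\{u=0\ne v\}$ we have $x=u^av^{a'}$ and $y=u^bv^{b'}$, with $ab'-a'b=\pm1$. So $(u,v)\mapsto(x,x^dy)$ is an automorphism of the torus. Over each point of $S$, the function $x$ therefore identifies $\{x^dy=1\}$ with the corresponding punctured line in the cone.

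By [Mil68, Thms. 5.2 and 6.5] and Poincaré duality, the homology of each $B_k$ lies in the degrees $I=\{0,n-2,n-1,2n-3\}$. A nonzero differential from index $r+k$ to index $r$ requires $2k(d-n)+1\in I-I$. An extension between them requires $2k(d-n)\in I-I$. The hypotheses of [dLPH25, Thm. 4.2] say exactly that neither happens for $1\le k<m/d$, and (1) follows.

These hypotheses hold for $d>2n-2$, since both numbers then exceed $2n-3$. For $2\le d<n/2$, their absolute values lie in $[n,2n-4]$ when $k=1$, and exceed $2n-3$ when $k\ge2$.
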